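\documentclass[11pt,leqno]{amsart}
\usepackage{amssymb,enumitem}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\setlist[enumerate,1]{label=(\arabic*),itemsep=0.5ex}

\newcommand{\DEF}[1]{\textbf{\emph{#1}}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\Cl}{\mathcal{C}}
\newcommand{\Gv}{\mathcal{G}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\eps}{\epsilon}
\newcommand{\Rstar}{\RR_{\mathrm{an}^*}}
\newcommand{\Ranexp}{\RR_{\mathrm{an},\exp}}
\DeclareMathOperator{\RE}{Re}
\DeclareMathOperator{\IM}{Im}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defs}[thm]{Definitions}
\newtheorem{notn}[thm]{Notation}
\newtheorem{rems}[thm]{Remarks}
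\newtheorem{que}[thm]{Question}

\title[Amalgamation of generalized power series]{Amalgamation of convergent generalized power series with multisummable series}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the real field with all convergent generalized power series, $\Rstar$, and the real field with multisummable series, $\RR_{\Gv}$, have a common o-minimal expansion. The expansion is model complete and polynomially bounded, and it also expands the structures $\RR_{\Gv^*}$ of generalized multisummable series and $\RR_{\Q}$ of nonresonant Dulac maps. Earlier amalgamations admitted only series whose exponents have no finite accumulation point. We then show that accumulating exponents do obstruct a further amalgamation: an explicit parametric integral of a function definable in $\Ranexp$ is not definable in any o-minimal expansion of $\Rstar$.
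\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

This paper asks whether the classical o-minimal structures built from convergent series and from divergent series can be used at the same time. We say that expansions of the real field are \DEF{compatible} when they are reducts of a single o-minimal structure. Our main theorem shows that the two structures of van den Dries and Speissegger are compatible: $\Rstar$, which is generated by the convergent power series with well-ordered sets of real exponents \cite{DS98}, and $\RR_{\Gv}$, which is generated by the series that are multisummable in the positive real direction \cite{DS00}. We also give a limit to such amalgamations by showing that $\Rstar$ is not compatible with parametric integration.
\medskip

\noindent\textbf{Discussion.}
Compatibility is not automatic. Rolin, Speissegger, and Wilkie \cite{RSW} constructed two polynomially bounded o-minimal structures that are not compatible. For $\Rstar$ and $\RR_{\Gv}$ the question has a well-known test case. Once the exponential function is added, the first defines the Riemann zeta function on $(1,+\infty)$ and the second defines the Gamma function on $(0,+\infty)$.

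Rolin, Servi, and Speissegger \cite{RSS} settled this test case, and theirs is the closest earlier work. Their o-minimal structure $\RR_{\Gv^*}$ expands $\RR_{\Gv}$ and defines the convergent generalized power series with \emph{natural} support, meaning that only finitely many exponents lie below any given bound. The structure $\RR_{\Q}$ of Kaiser, Rolin, and Speissegger \cite{KRS}, which defines transition maps at nonresonant hyperbolic saddles, is subject to the same restriction. To our knowledge, it has remained open whether the full structure $\Rstar$ is compatible with $\RR_{\Gv}$, or with $\RR_{\Q}$.

Natural support is what allows a divergent series to be read as an asymptotic expansion. To see the difficulty without it, consider the convergent series
\begin{equation}\label{eq:P}
P(x)=\sum_{j=1}^{\infty}\frac{(-1)^{j-1}}{j2^j}\,x^{1-1/j^4}.
\end{equation}
Its finite partial sums cannot distinguish $P$ from $P+O(x)$ as $x\to0^+$. A second summation procedure could therefore produce a function that agrees with $P$ term by term and yet differs from it by a small oscillating function. We show that this never happens with the structures above, and that it does happen with integrals.

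The positive result rests on two principles.
\begin{enumerate}[label=(\Roman*)]
\item
Accumulation of exponents and divergence can be kept apart. For each $N$, we ask that the part of a function of order less than $N$ be an absolutely convergent series, and we let the domain of convergence shrink as $N$ grows. For each $N$, the closure properties needed for o-minimality then become computations in a Banach algebra. (See Definitions \ref{def:regular}.)

\item
Quasianalyticity can be proved without reference to supports. If a rapidly decaying function is bounded and nearly holomorphic on a wide enough domain, then it decays about as fast as its failure to be holomorphic. We apply this first on a quadratic domain and then on finitely many narrower strips. On the last strip the function is holomorphic, so it vanishes. (See Theorem \ref{thm:decay}.)
\end{enumerate}

Both principles build on earlier ideas. The representations in Principle I are infinite versions of the $\gamma$-representations of \cite[Section 1]{KRS}. Their coefficients are decomposed in the manner of Tougeron \cite{Tou}, as in \cite{DS00,RSS}, but on the quadratic domains of Ilyashenko \cite{Ily}. Principle II is a $\bar\partial$ version of the theorem of Ramis and Sibuya \cite{RaSi}, the relative Watson lemma of Malgrange and Ramis \cite{MR}, and Ilyashenko's Phragm\'en--Lindel\"of theorem for cochains \cite{Ily}. We pass from quasianalyticity to o-minimality by a theorem of Rolin and Servi \cite{RS}.
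\medskip

\noindent\textbf{Outline.}
Section \ref{s:Background} states the results that we quote. Section \ref{s:Decay} proves Principle II, and Section \ref{s:Regular} develops Principle I. Section \ref{s:Amalgam} combines them to prove the main theorem.
\begin{enumerate}
\item\label{main1}{\scshape (Amalgamation Theorem).}
There is a model complete, polynomially bounded, o-minimal structure that expands $\Rstar$, $\RR_{\Gv}$, $\RR_{\Gv^*}$, and $\RR_{\Q}$. Its expansion by the exponential function is also o-minimal. (See Theorem \ref{thm:main} and Corollary \ref{cor:exp}.)
\end{enumerate}

Section \ref{s:Integrals} is independent of the others and concerns integration. Parametric integrals of globally subanalytic functions are definable in $\Ranexp$, by Comte, Lion, and Rolin \cite{CLR}. Van den Dries \cite{vdD97} asked whether parametric integrals of functions definable in an o-minimal structure are always definable in a larger one; see also Kaiser \cite{Kai}.
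\begin{enumerate}\setcounter{enumi}{1}
\item\label{main2}{\scshape (An Incompatible Integral).}
There is an explicit function $g$ definable in $\Ranexp$ such that $\int_{\RR^4}g(x,y)\,dy-P(x)$ changes sign infinitely often as $x\to0^+$. Hence no o-minimal expansion of $\Rstar$ is closed under parametric integration. (See Theorem \ref{thm:integral} and Corollary \ref{cor:integral}.)
\end{enumerate}
Two limitations should be kept in mind. First, \ref{main1} says nothing about the Denjoy--Carleman structures of \cite{RSW}, which cannot all be included. Second, \ref{main2} answers the question of van den Dries negatively for $(\Rstar,\exp)$, but it does not decide the question for $\Ranexp$ itself.

\section{Background}\label{s:Background}

This section fixes notation and collects the facts that we take from the literature.

\begin{notn}\label{notn}
We write $\NN=\{0,1,2,\ldots\}$, and $(x,y)=(x_1,\ldots,x_m,y_1,\ldots,y_n)$ ranges over $[0,\infty)^m\times\RR^n$. We call the $x_i$ \DEF{generalized variables} and the $y_j$ \DEF{standard variables}. Germs are taken at the origin. The \DEF{recentered germ} of a function at a point $a$ is its germ at $a$, written in the generalized variables $x_i$ with $a_i=0$ and the standard variables $x_i-a_i$ with $a_i>0$ and $y_j-a_{m+j}$.

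For $\alpha\in[0,\infty)^m$, put $|\alpha|=\alpha_1+\cdots+\alpha_m$. A subset of $[0,\infty)^m$ is \DEF{good} when each of its coordinate projections is well ordered. It is \DEF{natural} when each projection meets every bounded interval in a finite set. We write $\RR[[X^*,Y]]$ for the ring of formal series $\sum a_{\alpha\beta}X^\alpha Y^\beta$ with $\alpha$ in a good set and $\beta\in\NN^n$.
\end{notn}

The additive monoid generated by finitely many good sets is good. If $\gamma_1,\ldots,\gamma_m\in[0,\infty)^{m'}$ are nonzero, then the map
\begin{equation}\label{eq:Lambda}
\Lambda\alpha=\alpha_1\gamma_1+\cdots+\alpha_m\gamma_m
\end{equation}
sends any good set onto a good set, with finite fibers. These are standard properties of well-ordered sets; see \cite[Section 4]{DS98}.

\subsection{The Four Structures}\label{ss:four}

The structure $\Rstar$ is generated over the real field by the restrictions to $[0,1]^m$ of the real series $\sum a_\alpha x^\alpha$ that have good support and satisfy $\sum|a_\alpha|r^{|\alpha|}<\infty$ for some $r>1$.

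For each $\Cl\in\{\Gv,\Gv^*,\Q\}$, the structure $\RR_{\Cl}$ is built from a family of algebras of germs $\Cl_{m,n}$. We use only the following features of these constructions, which are found in \cite{DS00}, \cite{RSS}, and \cite{KRS}, respectively.
\begin{enumerate}[label=(C\arabic*)]
\item\label{C1}
The structure $\RR_{\Cl}$ is generated by restrictions to $[0,1]^m$ of functions that are defined near this cube in $[0,\infty)^m$ and whose recentered germs all belong to $\Cl$.

\item\label{C2}
Each $f\in\Cl_{m,n}$ has an expansion in $\RR[[X^*,Y]]$ with natural support. The family contains the monomials $x_i^\gamma$. Compatibly with expansions, it is closed under adding and permuting generalized variables, under setting $x_i=0$, and under division by $x_i^\gamma$ when $X_i^\gamma$ divides the expansion. Here $\gamma\in\NN$ when $\Cl=\Gv$, and $\gamma\geq0$ otherwise.

\item\label{C3}
Put $x_i=e^{-\zeta_i}$. If $f\in\Q_{m,n}$, then for some $R>0$ it extends to a bounded holomorphic function on the set where $\RE\zeta_i>R+R\sqrt{|\IM\zeta_i|}$ and $|y_j|<1/R$ for all $i,j$.

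If $f\in\Gv_{m,n}$ or $f\in\Gv^*_{m,n}$, then there are $R>0$, $q>1$, $\vartheta>\pi/2$, and a finite $K\subseteq[0,\infty)^m$ such that $f=\sum_{p\in\NN}f_p$ with $\sum q^p\sup|f_p|<\infty$. Here $f_p$ is holomorphic on the set where $\RE\zeta_i>R$ and $|y_j|<1/R$ for all $i,j$, and where each $k\in K$ satisfies
\[
\textstyle\sum_i k_i|\IM\zeta_i|<\vartheta
\quad\text{or}\quad
\sum_i k_i\RE\zeta_i>\log(p+1)+R.
\]
\end{enumerate}

\subsection{Quasianalytic Algebras}

For $r\in(0,\infty)^{m+n}$, consider the box $\prod_i[0,r_i)\times\prod_j(-r_{m+j},r_{m+j})$. Suppose that for all $m$, $n$, and $r$ we are given an $\RR$-algebra $\A_{m,n,r}$ of continuous functions on this box that are $C^1$ on its interior. Write $\A_{m,n}$ for the algebra of their germs, and write $\RR_{\A}$ for the expansion of the real field by all of these functions. The next statement is \cite[Theorem A]{RS} in the case where all nonnegative real exponents are admissible.

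\begin{prop}[Rolin--Servi]\label{prop:RS}
Assume the following.
\begin{enumerate}[label=(A\arabic*)]
\item\label{A1}
The family contains the coordinate functions. It is closed under restricting to smaller boxes, rescaling, adding and permuting generalized variables, regarding standard variables as generalized ones, and setting $x_m=0$. Each member extends to a member on a strictly larger box.

\item\label{A2}
Every recentered germ of a member belongs to the family.

\item\label{A3}
There are injective $\RR$-algebra homomorphisms $\T:\A_{m,n}\to\RR[[X^*,Y]]$ that commute with adding variables, permuting generalized variables, and setting $x_m=0$.

\item\label{A4}
For $\gamma\geq0$, we have $x_1^\gamma\in\A_{1,0}$ and $\T(x_1^\gamma)=X_1^\gamma$. The germs are closed under the following substitutions, and $\T$ commutes with them: the ramifications $x_1\mapsto x_1^\gamma$ with $\gamma>0$; substitution of germs vanishing at $0$ for the standard variables; and the blow-up charts
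\begin{gather*}
x_i\mapsto x_jx_i,\qquad x_i\mapsto x_j(c+y_{n+1}),\qquad (x_j,y_i)\mapsto(x_{m+1}x_j,\pm x_{m+1}),\\
y_i\mapsto x_j(c'+y_i),\qquad y_i\mapsto y_j(c'+y_i),
\end{gather*}
where $c>0$ and $c'\in\RR$.

\item\label{A5}
If $f\in\A_{m,n}$ and $X_1^\gamma Y_1^k$ divides $\T f$, then $f/(x_1^\gamma y_1^k)\in\A_{m,n}$.

\item\label{A6}
If $f\in\A_{m,n}$, $f(0)=0$, and $\frac{\partial f}{\partial y_n}(0)\neq0$, then $f(x,y_1,\ldots,y_{n-1},g)=0$ for some $g\in\A_{m,n-1}$ with $g(0)=0$.
\end{enumerate}
Then $\RR_{\A}$ is model complete, o-minimal, and polynomially bounded, with field of exponents $\RR$.
\end{prop}

\section{Holomorphic Decompositions and Decay}\label{s:Decay}

This section introduces Banach algebras that contain both kinds of functions in \ref{C3}, and it shows that in one variable they contain no nonzero flat function. Their elements are not required to have expansions.

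\subsection{The Algebras of Decomposable Functions}

\begin{defs}\label{def:E}
Let $\eps\in(0,1)$, and let $K\subseteq[0,\infty)^m$ be finite. Put
\[
\Omega_\eps=\bigl\{\zeta\in\CC:\eps\RE\zeta>\sqrt{1+|\IM\zeta|}\bigr\},
\qquad
\Delta_\eps=\{y\in\CC:|y|<\eps\}.
\]
For $p\in\NN$, let $U_p(K,\eps)$ be the open set of all $(\zeta,y)\in\Omega_\eps^m\times\Delta_\eps^n$ such that each $k\in K$ satisfies
\begin{equation}\label{eq:U}
\sum_i k_i|\IM\zeta_i|<\frac{\pi}{2}+\eps
\quad\text{or}\quad
\sum_i k_i\RE\zeta_i>\log(p+1)+\frac1\eps .
\end{equation}
These sets decrease with $p$. Under $x_i=e^{-\zeta_i}$, the real points of each correspond to the box $I_\eps=(0,e^{-1/\eps})^m\times(-\eps,\eps)^n$.

A \DEF{decomposition} of $f:I_\eps\to\CC$ is an identity $f(e^{-\zeta},y)=\sum_{p\in\NN}f_p(\zeta,y)$ at the real points, where $f_p$ is holomorphic on $U_p(K,\eps)$ and
\[
\sum_{p\in\NN}e^{\eps p}\sup_{U_p(K,\eps)}|f_p|<\infty .
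\]
Let $E(K,\eps)$ be the set of functions that have a decomposition, and let $\|f\|$ be the infimum of these sums.
\end{defs}

We have $\sup|f|\leq\|f\|$. Absolutely convergent series in $E(K,\eps)$ can be summed separately for each $p$, and a product $f_pg_q$ is holomorphic on $U_{p+q}(K,\eps)$. So $E(K,\eps)$ is a Banach algebra. Its elements are real analytic, because a decomposition converges uniformly on a complex neighborhood of the real points. When $m=0$, it is the algebra of bounded holomorphic functions on $\Delta_\eps^n$. If we enlarge $K$ or decrease $\eps$, then restriction does not increase norms.

\begin{lem}\label{lem:E}
Let $f\in E(K,\eps)$.
\begin{enumerate}
\item\label{E1}
A bounded holomorphic function on $\Omega_\eps^m\times\Delta_\eps^n$ lies in $E(K,\eps)$, with norm at most its supremum. In particular, $\|x^\alpha\|\leq e^{-|\alpha|/\eps}$.

\item\label{E2}
In the Taylor expansion of $f$ in some or all of the standard variables, the coefficient of $y^\beta$ has norm at most $\eps^{-|\beta|}\|f\|$. The function $(f-f|_{y_1=0})/y_1$ has norm at most $2\|f\|/\eps$.

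\item\label{E3}
If $f$ does not depend on $x_i$, then as a function of the other variables it lies in $E(K',\eps)$ with norm at most $\|f\|$, where $K'$ is obtained from $K$ by deleting the $i$th coordinate.

\item\label{E4}
Let $b_1,\ldots,b_m>0$, and let $\gamma_i$ and $\Lambda$ be as in \eqref{eq:Lambda}. For all sufficiently small $\eps'$, independently of $f$, the function
\[
\tilde f(x',z,y)=f\bigl(b_1e^{z_1}x'^{\gamma_1},\ldots,b_me^{z_m}x'^{\gamma_m},y\bigr)
\]
lies in $E(\Lambda K,\eps')$ with norm at most $\|f\|$. Here $z$ and $y$ are standard variables.
\end{enumerate}
\end{lem}

\begin{proof}
For \ref{E1}, use a decomposition with one term. For \ref{E2}, apply Cauchy's inequalities and the Schwarz lemma to each $f_p$. For \ref{E3}, set $\zeta_i=2/\eps$ in each $f_p$.

For \ref{E4}, it suffices to show that $\zeta_i=\gamma_i\cdot\zeta'-\log b_i-z_i$ maps $U_p(\Lambda K,\eps')$ into $U_p(K,\eps)$ for all $p$. Below, $c$ and $C$ are positive constants that do not depend on $p$ or $\eps'$. Fix $i$, and let $s>1/\eps'$ be the largest $\RE\zeta'_l$ with $\gamma_{il}>0$. Then
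\[
\RE\zeta_i\geq cs-C
\quad\text{and}\quad
1+|\IM\zeta_i|\leq C(\eps's)^2,
\]
so $\zeta_i\in\Omega_\eps$ when $\eps'$ is small. For $k\in K$ and $k'=\Lambda k$, we have
\[
\sum_ik_i|\IM\zeta_i|\leq\sum_lk'_l|\IM\zeta'_l|+C\eps',
\qquad
\sum_ik_i\RE\zeta_i\geq\sum_lk'_l\RE\zeta'_l-C.
\]
So for small $\eps'$, each alternative in \eqref{eq:U} for $(k',\eps')$ implies the same alternative for $(k,\eps)$.
\end{proof}

\subsection{Decay along the Real Axis}

\begin{thm}\label{thm:decay}
Let $m=1$ and $n=0$. If $f\in E(K,\eps)$ and $f(x)=O(x^N)$ as $x\to0^+$ for every $N$, then $f=0$.
\end{thm}

The proof applies the next lemma several times. Write $H=\{w\in\CC:\RE w\geq0\}$.

\begin{lem}\label{lem:PL}
There is an absolute constant $A$ with the following property. Let $F$ be bounded and $C^1$ on $H$, and let $N>0$. Assume that $F(w)=O(e^{-Nw})$ as $w\to+\infty$ in $\RR$ and that
\[
M_N:=\sup_{w\in H}e^{(N+1)\RE w}|\bar\partial F(w)|<\infty .
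\]
Then $|F(w)|\leq(\sup|F|+AM_N)e^{-N\RE w}$ on $H$.
\end{lem}

\begin{proof}
For $w\in H$, define the area integral
\[
u(w)=\frac1\pi\int_He^{N\eta}\,\bar\partial F(\eta)\left(\frac{1}{w-\eta}-\frac{1}{w+\bar\eta+1}\right)d^2\eta .
\]
With $s=\RE\eta$ and $t=\IM(w-\eta)$, the integrand has modulus at most
\[
\frac{M_N(2s+1)e^{-s}}{|w-\eta|\sqrt{1+t^2}}.
\]
Where $|t|\geq1$ we use $|w-\eta|\geq|t|$, and where $|t|<1$ we use the local integrability of $1/|w-\eta|$. This shows that $u$ is continuous on $H$ and that $|u|\leq A_0M_N$ for an absolute constant $A_0$. The second fraction in the kernel is holomorphic in $w$, so $\bar\partial u=e^{Nw}\bar\partial F$ as distributions.

Thus $G=e^{Nw}F-u$ is continuous on $H$, holomorphic in its interior, and of exponential type. It is bounded on the positive real axis, and $|G|\leq\sup|F|+A_0M_N$ on the imaginary axis. By the Phragm\'en--Lindel\"of theorem in the two quadrants, $G$ is bounded on $H$. Its bound on the imaginary axis therefore holds throughout $H$, and we may take $A=2A_0$.
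\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:decay}]
The element $0$ of $K$ imposes no condition, and $K$ may be enlarged. So assume that $K=\{k_1<\cdots<k_q\}$ with $q\geq1$ and $k_1>0$. Write $\zeta=\xi+i\theta$, put $\vartheta=\pi/2+\eps/3$, and fix a decomposition $\sum f_p$ of $f$.

We first extend $f$ smoothly to $\Omega_\eps$. Choose smooth $a,b:\RR\to[0,1]$ such that $a(s)=0$ for $|s|\leq\vartheta$, $a(s)=1$ for $|s|\geq\vartheta+\eps/3$, $b(s)=1$ for $s\leq1$, and $b(s)=0$ for $s\geq2$. Put
\[
\chi_p(\zeta)=\prod_{k\in K}\Bigl(1-a(k\theta)\,b\bigl(k\xi-\log(p+1)-1/\eps\bigr)\Bigr),
\qquad
F=\sum_{p}\chi_pf_p .
\]
The gradients of the $\chi_p$ are uniformly bounded, and $\chi_p$ vanishes within a fixed distance of $\Omega_\eps\setminus U_p(K,\eps)$. By Cauchy's inequalities, $F$ is a bounded $C^1$ function on $\Omega_\eps$, and $F(\xi)=f(e^{-\xi})$ for real $\xi$. If $\bar\partial\chi_p(\zeta)\neq0$, then some $k\in K$ satisfies $k|\theta|\geq\vartheta$ and $p+1\geq e^{k\xi-2-1/\eps}$. Since $\sup|f_p|=O(e^{-\eps p})$, there are $c,C>0$ such that
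\begin{equation}\label{eq:dbar}
|\bar\partial F(\zeta)|\leq C\sum_{k\in K,\ k|\theta|\geq\vartheta}\exp(-ce^{k\xi})
\quad\text{on $\Omega_\eps$.}
\end{equation}

We now prove the following by induction on $j\in\{1,\ldots,q\}$:
\begin{equation}\label{eq:Dj}
\text{for each $k\in(0,k_j)$, we have $|F(\xi)|\leq\exp(-e^{k\xi})$ for all large real $\xi$.}
\end{equation}

For $j=1$, let $\zeta(w)=w+B\sqrt{1+w}$ with $B>0$. On $H$,
\[
\RE\zeta(w)\geq\RE w+B\sqrt{|1+w|/2}
\quad\text{and}\quad
1+|\IM\zeta(w)|\leq(2+B)|1+w| .
\]
So $\zeta(H)\subseteq\Omega_\eps$ when $B$ is large. The function $\tilde F=F\circ\zeta$ is $O(e^{-Nw})$ on the positive real axis for every $N$. Since $\zeta'$ is bounded, \eqref{eq:dbar} gives $\bar\partial\tilde F(w)=O(\exp(-ce^{k_1\RE w}))$. The constants of Lemma \ref{lem:PL} therefore satisfy
\[
\log M_N\leq k_1^{-1}N\log N+O(N)\quad\text{as $N\to\infty$.}
\]
Given $k\in(0,k_1)$ and a large real $w$, apply the lemma with $N=e^{kw}$. This gives
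\[
\log|\tilde F(w)|\leq-(1-k/k_1)Nw+O(N)\leq-e^{kw}.
\]
Since $\zeta(w)/w\to1$ and $k$ is arbitrary, \eqref{eq:Dj} holds for $j=1$.

Next, assume \eqref{eq:Dj} for some $j\leq q$. Put $\mu=\pi k_j/(2\vartheta)$, so that $\mu<k_j$, and now let $\zeta(w)=\mu^{-1}\log(B+w)$. For large $B$, this map has bounded derivative on $H$ and sends $H$ into $\Omega_\eps\cap\{|\theta|<\vartheta/k_j\}$. By \eqref{eq:Dj} with $k\in(\mu,k_j)$, the function $\tilde F=F\circ\zeta$ is again $O(e^{-Nw})$ on the positive real axis for every $N$. On this strip, only the terms with $k>k_j$ occur in \eqref{eq:dbar}.

Suppose that $j<q$, and put $\sigma=k_{j+1}/\mu>1$. Then $\bar\partial\tilde F(w)=O(\exp(-c(\RE w)^\sigma))$, so $\log M_N\leq O(N^{\sigma/(\sigma-1)})$. Given $\sigma'\in(1,\sigma)$, take $N=w^{\sigma'-1}$. Then $N^{\sigma/(\sigma-1)}=o(w^{\sigma'})$, and the lemma gives $\log|\tilde F(w)|\leq-w^{\sigma'}/2$ for large real $w$. Here $w=e^{\mu\xi}-B$, and $\mu\sigma'$ can be taken arbitrarily close to $k_{j+1}$. So \eqref{eq:Dj} holds for $j+1$, which completes the induction.

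Finally, when $j=q$ we have $\bar\partial\tilde F=0$. Letting $N\to\infty$ in the lemma shows that $\tilde F=0$. So $f$ vanishes near $0$, and hence everywhere by analyticity.
\end{proof}

\section{Regular Germs}\label{s:Regular}

We now form generalized power series with coefficients in the algebras of Section \ref{s:Decay}. The first subsection attaches a formal series to the resulting germs and proves that it determines them. The second proves their closure properties.

\subsection{Representations and Expansions}

\begin{defs}\label{def:regular}
Let $N>0$, and let $S\subseteq[0,\infty)^m$ be a good additive monoid. Define $W^N(S,K,\eps)$ to be the set of formal sums $F=\sum_{\alpha\in S}x^\alpha f_\alpha$ with $f_\alpha\in E(K,\eps)$ such that
\begin{equation}\label{eq:indep}
\text{$f_\alpha$ does not depend on $x_i$ whenever $\alpha_i<N$,}
\end{equation}
and such that
\[
\|F\|:=\sum_{\alpha\in S}e^{-|\alpha|/\eps}\|f_\alpha\|<\infty .
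\]
Condition \eqref{eq:indep} is preserved by limits and by Cauchy products, so $W^N(S,K,\eps)$ is a Banach algebra. By Lemma \ref{lem:E}\ref{E1}, summing the series is a homomorphism into $E(K,\eps)$ that does not increase norms. We call $F$ an \DEF{$N$-representation} of the germ of its sum.

A germ is \DEF{regular} when it has an $N$-representation for every $N>0$. The data $S$, $K$, and $\eps$ may depend on $N$.
\end{defs}

\begin{rems}\label{rem:W}
Let $F=\sum x^\alpha f_\alpha$ be an $N$-representation of a regular germ $f$.
\begin{enumerate}
\item\label{W1}
The sum $F$ is also an $N'$-representation for each $N'\in(0,N)$. Any finitely many $N$-representations lie in a common algebra $W^N(S,K,\eps)$. So the regular germs form a $\CC$-algebra. It contains the monomials $x^\alpha$ and the analytic germs in $y$.

\item\label{W2}
The germ $f$ extends continuously to the faces $x_i=0$, and $f(0)=f_0(0)$. Indeed, the series converges uniformly, and a bounded coefficient $f_\alpha$ can depend on $x_i$ only when $\alpha_i>0$.

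\item\label{W3}
If $f(0)=0$, then $\|F\|\to0$ as $\eps\to0$. The terms with $\alpha\neq0$ are handled by dominated convergence. By Lemma \ref{lem:E}\ref{E3}, the term $f_0$ is a holomorphic function of $y$ alone. It vanishes at $0$, so Lemma \ref{lem:E}\ref{E1} applies.

\item\label{W4}
Expand each $f_\alpha$ in some or all of the standard variables. By Lemma \ref{lem:E}\ref{E2}, this gives $N$-representations $F_\beta$ of the Taylor coefficients of $f$, with $\|F_\beta\|\leq\eps^{-|\beta|}\|F\|$. So these coefficients are regular, and the derivatives $\partial f/\partial y_j$ are continuous. Likewise, $(f-f|_{y_1=0})/y_1$ is regular.
\end{enumerate}
\end{rems}

Write $\hat x=(x_2,\ldots,x_m)$ and $\hat\alpha=(\alpha_2,\ldots,\alpha_m)$. Given an $N$-representation of $f$ and $\gamma\in[0,N)$, put
\[
f^{[\gamma]}(\hat x,y)=\sum_{\alpha\in S,\ \alpha_1=\gamma}\hat x^{\hat\alpha}f_\alpha .
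\]
Then on $I_\eps$,
\begin{equation}\label{eq:partial}
f=\sum_{\gamma<N}x_1^\gamma f^{[\gamma]}(\hat x,y)+O(x_1^N),
\end{equation}
where the sum converges absolutely and has well-ordered support.

\begin{lem}\label{lem:T}
Let $f$ be regular.
\begin{enumerate}
\item\label{T1}
The germs $f^{[\gamma]}$ with $\gamma<N$, and the analytic germs $f_\alpha(y)$ with $\alpha\in[0,N)^m$, do not depend on $N$ or on the representation. Each $f^{[\gamma]}$ is regular, and $f^{[0]}=f|_{x_1=0}$.

\item\label{T2}
The series $\T f:=\sum_\alpha X^\alpha f_\alpha(Y)$, in which each $f_\alpha$ is computed with $N>\max_i\alpha_i$, has good support. The map $\T$ is an algebra homomorphism, it takes real germs to real series, and
\begin{equation}\label{eq:Tpartial}
\T f=\sum_\gamma X_1^\gamma\,\T\bigl(f^{[\gamma]}\bigr).
\end{equation}
\end{enumerate}
\end{lem}

\begin{proof}
By dominated convergence, a nonzero absolutely convergent series in $x_1$ with well-ordered support is asymptotic to its first nonzero term as $x_1\to0^+$. So if its exponents are less than $N$ and its sum is $O(x_1^N)$, then it is the zero series. Apply this, for fixed $(\hat x,y)$, to the difference of two instances of \eqref{eq:partial}. This proves the uniqueness of $f^{[\gamma]}$. By Lemma \ref{lem:E}\ref{E3}, the sum defining $f^{[\gamma]}$ is an $N$-representation for each $N>\gamma$, so $f^{[\gamma]}$ is regular. Repeating the construction in $x_2,\ldots,x_m$ produces $f_\alpha$. This proves \ref{T1} and \eqref{eq:Tpartial}.

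If $\gamma<N$ is not the first coordinate of an element of $S$, then $f^{[\gamma]}=0$. So the first projection of the support of $\T f$ has a well-ordered intersection with every $[0,N)$, and it is therefore well ordered. The same holds for the other projections. The remaining assertions follow from uniqueness, by adding, multiplying, and conjugating representations.
\end{proof}

\begin{thm}[Quasianalyticity]\label{thm:QA}
If $f$ is regular and $\T f=0$, then $f=0$.
\end{thm}

\begin{proof}
The Taylor coefficients of $f$ in $y$ are analytic on a common box. By Remark \ref{rem:W}\ref{W4}, they are regular and have zero expansions. So we may assume that $n=0$, and then also that $m\geq1$.

In an $N$-representation of $f$, every nonzero term now has some $\alpha_i\geq N$. Hence $f(x)=O(\max_ix_i^N)$ near $0$, for every $N$. Fix a box $I_\eps$ on which $f$ is analytic, and let $b\in I_\eps$. By statements \ref{E4} and \ref{E2} of Lemma \ref{lem:E}, the germ $t\mapsto f(tb)$ lies in some $E(K',\eps')$. It is $O(t^N)$ for every $N$, so it vanishes by Theorem \ref{thm:decay}. Analytic continuation along $0<t\leq1$ gives $f(b)=0$.
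\end{proof}

\subsection{Substitution, Implicit Functions, and Division}

From now on, all germs are real-valued.

\begin{prop}[Substitution]\label{prop:subst}
Let $f(x,y)$ be regular. Let $u_1,\ldots,u_m$ and $\psi_1,\ldots,\psi_n$ be regular germs in variables $(x',y')$, with $u_i(0)>0$ and $\psi_j(0)=0$. Put $\phi_i=x'^{\gamma_i}u_i$, where each $\gamma_i\in[0,\infty)^{m'}$ is nonzero. Then $f(\phi,\psi)$ is regular, and its expansion is $(\T f)(\T\phi,\T\psi)$.
\end{prop}

\begin{proof}
We treat two special cases and then combine them.

First, consider the substitution $f\mapsto\tilde f$ of Lemma \ref{lem:E}\ref{E4}. It is trivial when $m=0$, so let $m\geq1$, and let $\kappa$ be the least nonzero coordinate of the $\gamma_i$. An $N$-representation of $f$ gives
\begin{equation}\label{eq:monsub}
\tilde f=\sum_{\alpha\in S}x'^{\Lambda\alpha}\,b^\alpha e^{\alpha\cdot z}\tilde f_\alpha .
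\end{equation}
The set $\Lambda S$ is good. If $\tilde f_\alpha$ depends on $x'_l$, then some $i$ has $\alpha_i\geq N$ and $\gamma_{il}>0$, so $(\Lambda\alpha)_l\geq\kappa N$. Since $|\Lambda\alpha|\geq\kappa|\alpha|$, for small $\eps'$ we have
\[
e^{-|\Lambda\alpha|/\eps'}\bigl\|b^\alpha e^{\alpha\cdot z}\tilde f_\alpha\bigr\|\leq e^{-|\alpha|/\eps}\|f_\alpha\|
\quad\text{for all $\alpha\in S$.}
\]
So after like terms are collected, \eqref{eq:monsub} is a $\kappa N$-representation, and $\tilde f$ is regular. An exponent in $[0,\kappa N)^{m'}$ arises from only finitely many $\alpha$, all in $[0,N)^m$. So $\T\tilde f$ is obtained from $\T f$ by the formal substitution.

Second, let $h(x',w)$ be regular, with standard variables $w$, and let $v(x',y')$ be a tuple of regular germs that vanish at $0$. Fix $N$. By Remark \ref{rem:W}\ref{W4}, the Taylor coefficients of $h$ in $w$ have $N$-representations $H_\beta$ with $\|H_\beta\|\leq C\eps_0^{-|\beta|}$ for some $C,\eps_0>0$. By Remark \ref{rem:W}\ref{W3}, we can place these and $N$-representations $V_j$ of the $v_j$ in one algebra $W^N(S,K,\eps)$ in which $\|V_j\|\leq\eps_0/2$. Then $\sum_\beta H_\beta V^\beta$ converges in this algebra to an $N$-representation of $h(x',v)$. For $\alpha\in[0,N)^{m'}$, the coefficient of $X'^\alpha Y'^\nu$ is a continuous linear functional on the algebra. So the expansion of $h(x',v)$ is $(\T h)(X',\T v)$.

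In general, put $b_i=u_i(0)$ and $z_i=\log(u_i/b_i)$. The second case, applied to $\log(1+w)$, shows that each $z_i$ is regular. Since $f(\phi,\psi)=\tilde f(x',z,\psi)$, the two cases give the proposition.
\end{proof}

\begin{prop}[Implicit Functions]\label{prop:implicit}
Let $f$ be regular, with $f(0)=0$ and $\frac{\partial f}{\partial y_n}(0)\neq0$. Then there is a regular germ $g(x,y_1,\ldots,y_{n-1})$ such that $g(0)=0$ and $f(x,y_1,\ldots,y_{n-1},g)=0$.
\end{prop}

\begin{proof}
We may assume that the derivative equals $1$. Fix $N$, and take $N$-representations $F_k$ of the Taylor coefficients of $f$ in $y_n$, with $\|F_k\|\leq C\eps_0^{-k}$. Choose $\delta\in(0,\eps_0)$ with $\sum_{k\geq2}kC\eps_0^{-k}\delta^{k-1}\leq1/4$. By Remark \ref{rem:W}\ref{W3}, we may decrease $\eps$ so that $\|F_0\|\leq\delta/2$ and $\|F_1-1\|\leq1/4$. Then
\[
G\longmapsto G-\sum_{k\geq0}F_kG^k
\]
maps the closed ball of radius $\delta$ in $W^N(S,K,\eps)$ into itself with Lipschitz constant $1/2$. Its fixed point is an $N$-representation of a solution $g$.

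The same estimates hold at each point of the box and at the origin. They show that $g$ is the only zero of $f$ in the complex disk $|y_n|\leq\delta$. Hence $g$ is real and $g(0)=0$. The solutions obtained for different $N$ are continuous and vanish at $0$, so this uniqueness also shows that they have the same germ.
\end{proof}

\begin{prop}[Division]\label{prop:division}
Let $f$ be regular.
\begin{enumerate}
\item\label{D1}
Let $\gamma\geq0$. If $X_1^\gamma$ divides $\T f$, or if $f=O(x_1^\gamma)$ near $0$, then $f/x_1^\gamma$ is regular.

\item\label{D2}
If $Y_1$ divides $\T f$, or if $f|_{y_1=0}=0$, then $f/y_1$ is regular.
\end{enumerate}
\end{prop}

\begin{proof}
In \ref{D1}, we have $f^{[\beta]}=0$ for all $\beta<\gamma$. Under the first hypothesis this follows from \eqref{eq:Tpartial} and Theorem \ref{thm:QA}, and under the second it follows from \eqref{eq:partial}. Take an $(N+\gamma)$-representation of $f$. By analyticity, these functions $f^{[\beta]}$ vanish on its whole box. So we may delete the terms with $\alpha_1<\gamma$ without changing the sum. Dividing the remaining terms by $x_1^\gamma$ gives an $N$-representation of $f/x_1^\gamma$.

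In \ref{D2}, the first hypothesis implies the second by Theorem \ref{thm:QA}. Now apply Remark \ref{rem:W}\ref{W4}.
\end{proof}

\section{The Amalgamation Theorem}\label{s:Amalgam}

The box on which an $N$-representation is valid shrinks as $N$ grows. For this reason we impose regularity at every point, and not only at the origin.

\begin{defs}\label{def:A}
A continuous real function on a relatively open subset of $[0,\infty)^m\times\RR^n$ is \DEF{regular} when all of its recentered germs are regular. A map $(\phi,\psi)$ between two such sets is \DEF{regular} when each $\psi_j$ is regular and each $\phi_i$ is the product of a monomial in the generalized variables and a positive regular function. Let $\A_{m,n,r}$ consist of the functions on the box of polyradius $r$ that extend to regular functions on a strictly larger box.
\end{defs}

\begin{thm}\label{thm:main}
The structure $\RR_{\A}$ is model complete, o-minimal, and polynomially bounded, with field of exponents $\RR$. Every set definable in $\Rstar$, $\RR_{\Gv}$, $\RR_{\Gv^*}$, or $\RR_{\Q}$ is definable in $\RR_{\A}$.
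\end{thm}

We divide the proof into two lemmas.

\begin{lem}\label{lem:axioms}
The family $\A$, with the map $\T$ of Lemma \ref{lem:T}, satisfies \ref{A1}--\ref{A6}.
\end{lem}

\begin{proof}
We first check that the composition of a regular function with a regular map $(\phi,\psi)$ is regular. Recenter at a point $a$ of the source and at its image. Each $\phi_i$ becomes a monomial in the generalized variables that vanish at $a$, multiplied by a positive regular germ. If this monomial is not $1$, then $\phi_i(a)=0$ and $x_i$ remains a generalized variable at the image. Otherwise $\phi_i(a)>0$, and the regular germ $\phi_i-\phi_i(a)$ is substituted for a standard variable. So Proposition \ref{prop:subst} applies at $a$.

Every substitution in \ref{A1}, \ref{A3}, and \ref{A4} is a regular map, apart from setting $x_m=0$. That operation is covered at each point of the face by Lemma \ref{lem:T}. Together with Proposition \ref{prop:subst} and Theorem \ref{thm:QA}, this gives \ref{A1}, \ref{A3}, and \ref{A4}.

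Condition \ref{A2} holds because a recentered germ of a regular function is represented by a translate of that function, which is again regular.

For \ref{A5}, it suffices to divide by $x_1^\gamma$ and by $y_1$ separately. Suppose that $X_1^\gamma$ divides $\T f$. By Proposition \ref{prop:division}, the quotient $f/x_1^\gamma$ is bounded on a neighborhood $V$ of $0$. The same proposition, under its second hypothesis, shows that the quotient has a regular germ at each point of $V$ with $x_1=0$. At the other points of $V$, the factor $x_1^{-\gamma}$ is an analytic function of a standard variable. So the quotient is regular on $V$. The argument for $y_1$ is the same.

For \ref{A6}, let $g$ be given by Proposition \ref{prop:implicit}. It is continuous near $0$, and $\partial f/\partial y_n$ is continuous and nonzero near $0$. For $a$ near $0$, the proposition therefore also applies at $(a,g(a))$. The regular solution that it gives there agrees with $g$ near $a$, because $f$ is strictly monotone in $y_n$. So $g$ is a regular function near $0$.
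\end{proof}

\begin{lem}\label{lem:inclusions}
The functions generating $\Rstar$, and those generating $\RR_{\Gv}$, $\RR_{\Gv^*}$, and $\RR_{\Q}$ in \ref{C1}, are regular on a neighborhood of $[0,1]^m$.
\end{lem}

\begin{proof}
Let $f=\sum a_\alpha x^\alpha$ have good support, with $\sum|a_\alpha|r^{|\alpha|}<\infty$ for some $r>1$. At a point of $[0,r)^m$, group the terms by their exponents in the coordinates that vanish there. The resulting coefficients are holomorphic functions of the other coordinates on a common polydisk. Their suprema are summable against the weights $r^{|\alpha|}$. By Lemma \ref{lem:E}\ref{E1}, this is an $N$-representation for every $N$.

Now let $\Cl\in\{\Gv,\Gv^*,\Q\}$. By \ref{C1}, it suffices to show that each $f\in\Cl_{m,n}$ is regular. Fix a positive integer $N$. Suppose that the least exponent $\gamma$ of $X_1$ in the expansion of $f$ is less than $N$. By \ref{C2}, the germ $c_\gamma=(f/x_1^\gamma)|_{x_1=0}$ belongs to $\Cl$, and subtracting $x_1^\gamma c_\gamma$ from $f$ removes this exponent. Since the support is natural, finitely many such steps give a finite sum
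\[
f=\sum_{\gamma<N}x_1^\gamma c_\gamma(\hat x,y)+x_1^Nh(x,y),
\]
with $h$ and all $c_\gamma$ in $\Cl$. Treat $x_2$ in the same way in $h$ and in each $c_\gamma$, then $x_3$, and so on. We obtain a finite sum $f=\sum x^\alpha f_\alpha$ that satisfies \eqref{eq:indep}, with each $f_\alpha$ in $\Cl$. By \ref{C3}, these finitely many germs lie in a common algebra $E(K,\eps)$. So the sum is an $N$-representation.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The first assertion follows from Lemma \ref{lem:axioms} and Proposition \ref{prop:RS}. The second follows from Lemma \ref{lem:inclusions}.
\end{proof}

\begin{cor}\label{cor:exp}
The structure $(\RR_{\A},\exp)$ is o-minimal. It defines the Gamma function on $(0,+\infty)$ and the transition maps of \cite{KRS}. It also defines, on $[s_1,+\infty)$, every real Dirichlet series $\sum a_\lambda e^{-\lambda s}$ that has a well-ordered set of exponents $\lambda\geq0$ and converges absolutely at some $s_0<s_1$.
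\end{cor}

\begin{proof}
By \cite[Theorem B]{DS00}, a polynomially bounded o-minimal expansion of the real field that defines $\exp|_{[0,1]}$ remains o-minimal when $\exp$ is added. The listed functions are definable in $(\RR_{\Gv},\exp)$ \cite[Example 8.1]{DS00}, in $\RR_{\Q}$, and in $(\Rstar,\exp)$, respectively.
\end{proof}

\section{Incompatibility with Parametric Integrals}\label{s:Integrals}

Multisums are built from Laplace integrals, so Theorem \ref{thm:main} might suggest that $\Rstar$ is compatible with all integrals of functions definable in $\Ranexp$. The next theorem shows that it is not. Recall the series $P$ from \eqref{eq:P}, whose restriction to $[0,1]$ is definable in $\Rstar$.

\begin{thm}\label{thm:integral}
There is a function $g:(0,1)\times\RR^4\to\RR$, definable in $\Ranexp$ and integrable in $y$ for each $x$, such that
\[
\int_{\RR^4}g(x,y)\,dy-P(x)
\]
takes both positive and negative values on every interval $(0,\delta)$.
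\end{thm}

\begin{cor}\label{cor:integral}
No o-minimal expansion of $\Rstar$ defines $x\mapsto\int_{\RR^4}g(x,y)\,dy$. In particular, no o-minimal expansion of $\Rstar$ is closed under parametric integration.
\end{cor}

\begin{proof}
The first assertion is immediate from the theorem. An expansion of $\Rstar$ that is closed under parametric integration defines $\log$. It therefore defines $\exp$, then $g$, and then the integral of $g$.
\end{proof}

For a function $h$ on $(0,+\infty)$ and $X>0$, put
\[
\mathsf{S}h(X)=\frac{1}{\sqrt{\pi X}}\int_0^\infty h(T)e^{-T^2/(4X)}\,dT .
\]
If $|h(T)|\leq Ce^{T}$, then $|\mathsf{S}h(X)|\leq2Ce^{X}$. Write $\omega=e^{i\pi/4}$. The next lemma is a classical formula for the Mittag-Leffler function of index $1/4$, and we include its proof.

\begin{lem}\label{lem:ML}
Let $0<a\leq1$ and $h(T)=e^{aT}$. Then for $X>0$,
\[
\mathsf{S}^2h(X)=4e^{a^4X}-\frac4\pi\int_0^\infty e^{-X/r^4}\IM\Bigl(\frac{1}{1-a\omega r}\Bigr)\frac{dr}{r}.
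\]
\end{lem}

\begin{proof}
The Laplace transform in $X$ of $e^{-T^2/(4X)}/\sqrt{\pi X}$ is $e^{-T\sqrt s}/\sqrt s$. Using this twice, we find that for large $s$ the Laplace transform of $\mathsf{S}^2h$ is
\[
G(s)=\frac{s^{-3/4}}{s^{1/4}-a}=\frac{1}{s(1-as^{-1/4})}.
\]
On $\CC\setminus(-\infty,0]$, the only pole of $G$ is $a^4$, and the residue there is $4$. Also, $G(s)$ is $O(|s|^{-3/4})$ at $0$ and $O(|s|^{-1})$ at $\infty$. Cauchy's formula on a keyhole contour gives
\[
G(s)=\frac{4}{s-a^4}+\frac1\pi\int_0^\infty\frac{\IM G(ue^{-i\pi})}{s+u}\,du,
\qquad
G(ue^{-i\pi})=\frac{-1}{u(1-a\omega u^{-1/4})}.
\]
Invert the Laplace transform and substitute $u=r^{-4}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:integral}]
We begin by constructing $g$. Put $c_j=(-1)^{j-1}/(j2^j)$. For $v\geq0$, we have $(1+2e^v)^{-1}=\sum_{j\geq1}jc_je^{-jv}$. Termwise Gaussian integration gives, for $T>0$,
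\begin{equation}\label{eq:gauss}
f(T):=\frac1\pi\int_{\RR^2}\frac{e^{2y_1\sqrt T}}{1+2e^{y_1^2+y_2^2}}\,dy_1\,dy_2=\sum_{j\geq1}c_je^{T/j}.
\end{equation}
The poles of $(1+2e^{-v})^{-1}$ are the points $\log2+(2k+1)\pi i$, which lie outside the sector $|\arg v|\leq\pi/4$. This function is therefore bounded on the sector, and
\[
b(\tau)=\IM\frac{\bar\omega}{1+2e^{-\bar\omega\tau}}
\]
is bounded and analytic on $[0,+\infty)$. For $X>0$, define
\[
I(X)=\mathsf{S}^2f(X)-\frac4\pi\int_0^\infty\!\!\int_0^4e^{-X/r^4-r\tau}\,b(\tau)\,d\tau\,\frac{dr}{r}.
\]
The first term is a fourfold integral and the second is a double integral. Both converge absolutely, and both integrands are definable in $\Ranexp$. After multiplying the second integrand by the indicator function of a unit square in two more variables, we obtain a definable $g$ with
\[
\int_{\RR^4}g(x,y)\,dy=\frac x4\,I(-\log x).
\]
It remains to show that
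\[
D(X)=I(X)-4\sum_{j\geq1}c_je^{X/j^4}
\]
takes both signs on every half-line $[X_0,+\infty)$.

Next we compute $D$. Apply Lemma \ref{lem:ML} with $a=1/j$, multiply by $c_j$, and sum over $j$. The sum and the integral may be interchanged, because $\int_0^\infty|\IM(1-a\omega r)^{-1}|\,dr/r$ is finite and independent of $a$. With $L(z)=\sum_{j\geq1}jc_j/(j-z)$, we get
\begin{equation}\label{eq:D}
D(X)=-\frac4\pi\int_0^\infty e^{-X/r^4}\rho(r)\,\frac{dr}{r},
\qquad
\rho(r)=\IM L(\omega r)+\int_0^4e^{-r\tau}b(\tau)\,d\tau .
\end{equation}
For $0<\RE z<1$, Euler's beta integral gives
\[
L(z)=\int_0^\infty\frac{e^{zv}}{1+2e^v}\,dv=\frac{\pi2^{-z}}{\sin\pi z}-\int_0^\infty\frac{e^{-zv}}{1+2e^{-v}}\,dv .
\]
By analytic continuation, the outer members agree for all $z\notin\NN$ with $\RE z>0$. Take $z=\omega r$, and rotate the last path of integration to the ray $v=\bar\omega\tau$. This gives
\[
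\rho(r)=\IM\frac{\pi2^{-\omega r}}{\sin\pi\omega r}-\int_4^\infty e^{-r\tau}b(\tau)\,d\tau .
\]
We have $1/\sin\pi z=-2ie^{i\pi z}/(1-e^{2\pi iz})$ and $|e^{2\pi i\omega r}|=e^{-\sqrt2\pi r}$, where $\sqrt2\pi>4$. Also, $\rho$ is bounded near $0$ by \eqref{eq:D}. Hence on $(0,+\infty)$,
\[
\rho(r)=-2\pi\RE\bigl(e^{-\lambda r}\bigr)+O(e^{-4r}),
\quad\text{where}\quad
\lambda=\omega(\log2-i\pi).
\]
Note that $\RE\lambda>0$, that $\IM\lambda\neq0$, and that $|\lambda|=(\pi^2+\log^22)^{1/2}<4$.

Finally, we detect the sign changes through the Mellin transform. For real $p\geq1$, equation \eqref{eq:D} and Fubini's theorem give the absolutely convergent integral
\begin{align*}
\int_0^\infty D(X)X^{p-1}\,dX
&=-\frac4\pi\,\Gamma(p)\int_0^\infty\rho(r)r^{4p-1}\,dr\\
&=8\,\Gamma(p)\Gamma(4p)|\lambda|^{-4p}\bigl(\cos(4p\arg\lambda)+o(1)\bigr)
\quad\text{as $p\to+\infty$.}
\end{align*}
Suppose that $D\geq0$ on $[X_0,+\infty)$. Then the left side is at least $-X_0^{p-1}\int_0^{X_0}|D|$. Let $p\to+\infty$ through values for which the cosine equals $-1$. This is a contradiction, since $\Gamma(p)\Gamma(4p)$ grows faster than every exponential function of $p$. The values for which the cosine equals $1$ rule out $D\leq0$ on $[X_0,+\infty)$ in the same way.
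\end{proof}

Equation \eqref{eq:gauss} shows that the series $\sum c_jx^{1-1/j}$ is itself a parametric integral of a function definable in $\Ranexp$. So some series with accumulating exponents must belong to any o-minimal structure that defines all such integrals, while $P$ cannot. The argument does not apply to series with natural support, which leaves the following question open.

\begin{que}
Is there an o-minimal expansion of $\RR_{\Gv^*}$ and $\RR_{\Q}$ that defines all parametric integrals of functions definable in $\Ranexp$?
\end{que}

\end{document}
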